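\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the comparison principle for a Hele-Shaw problem in general dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the comparison principle of Turanova and Zhang for viscosity flows of a Hele-Shaw type problem whose free boundary velocity may change sign. The spatial distance from a subflow at time $t$ to the complement of a superflow at time $s$ satisfies a linear transport inequality in $(t,s)$, and comparison follows by moving along one characteristic. We also make explicit a condition against instantaneous jumps, which the original argument uses in a stronger form and without which the statement fails.
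\end{abstract}

\medskip
\noindent{\bf Keywords:} Hele-Shaw type flow, comparison principle, viscosity flows, Ilmanen's lemma

\medskip
\noindent{\bf AMS Subject Classification (2020):} 35B51, 35R35, 76D27

\section{Introduction}

In a problem of Hele-Shaw type, the boundary of a region is driven by the gradient of a pressure, and the pressure solves an elliptic equation in that region at each instant. Such problems originate in the flow of a viscous fluid between two plates, and they also serve as models of tumor growth and crowd motion. Smooth boundaries need not stay smooth, so one works with weak solutions, whose theory rests on a comparison principle.

Turanova and Zhang \cite{TZ} recently studied the problem
\begin{equation}\label{main}
\left\{
\begin{aligned}
&F(x,p,\nabla p,D^2p)=0 &&\quad\text{in }\{p>0\},\\
&\partial_t p=V(x,\nabla p)|\nabla p| &&\quad\text{on }\partial\{p>0\},
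\end{aligned}
\right.
\end{equation}
in any dimension and with no sign condition on $V$. Their weak solutions are space-time sets, called viscosity flows. The purpose of this paper is a simpler proof of their main result, \cite[Theorem 1.1]{TZ}.

\begin{theorem}[Comparison principle]\label{T.cp}
Suppose that Assumptions \ref{A.V} and \ref{A.F} hold. Let $\Omega_1$ be a bounded viscosity subflow and $\Omega_2$ a bounded viscosity superflow of \eqref{main} in $\R^d\times(0,T)$. If $\overline{\Omega_1(0)}\subset\Omega_2(0)$, then $\Omega_1\subseteq\Omega_2$. In fact, the closure of $\Omega_1$ in $\R^d\times[0,T)$ lies in the relative interior of $\Omega_2$.
\end{theorem}

The proof concerns a single function of two real variables: the distance $\rho(t,s)$ in $\R^d$ from the subflow at time $t$ to the complement of the superflow at time $s$. For a constant $C$ and every small $\gamma>0$, we show that
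\begin{equation}\label{transport}
\partial_t\rho+(1+\gamma)^2\partial_s\rho\geq-2C\gamma\qquad\text{where }0<\rho<\gamma/C,
\end{equation}
in the viscosity sense. The two test sets needed for this are superlevel sets of one function of $x$, and their velocities can be read off from the formula. Along a characteristic of \eqref{transport}, the distance needs time at least $1/(2C^2)$ to fall from $\gamma/C$ to zero. This time does not depend on $\gamma$, and so there can be no first contact.

The flows are never regularized, the test sets are never approximated, and there is no iteration in time. We use neither a maximum principle for $F$ nor continuity of $\nabla p$ under deformations of the domain. Everything beyond elementary real analysis is proved below.

The definition of viscosity flows needs some care. If the definitions printed in \cite{TZ} are read literally, a superflow may vanish in an instant, and the theorem is false. The proof in \cite{TZ} excludes this by also testing at points where the tangent plane is horizontal. We impose only a consequence of that rule, the absence of jumps, and we interpret semicontinuity and tangency as that proof does. Thus Theorem \ref{T.cp} covers all the flows to which the argument of \cite{TZ} applies. Remarks \ref{R.jump} and \ref{R.semi} give the details and the counterexamples. We do not revisit the existence and uniqueness results that \cite{TZ} derives from comparison.

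\subsection{Notation}

We write $\calB_r(x)$ for the open ball in $\R^d$, and $\calB_r:=\calB_r(0)$. The slice of a space-time set $\Omega$ at time $t$ is $\Omega(t):=\{x:(x,t)\in\Omega\}$. Flows are subsets of $\R^d\times[0,T)$, and their closures and complements are taken in that space. We denote by $\widehat\Omega$ the closure of the complement of $\Omega$. Note that $\overline\Omega(t)$ may be larger than $\overline{\Omega(t)}$. The distance between two sets is the infimum of the distances between their points, and is $+\infty$ if one of them is empty.

\subsection{Assumptions}

We need only the following parts of \cite[Assumptions 1.3 and 1.5]{TZ}.

\begin{assumption}[The velocity]\label{A.V}
The function $V:\R^d\times\R^d\to\R$ is continuous. There are $C,\gamma_0>0$ such that, whenever $0<\gamma<\gamma_0$, $C|x-y|\leq\gamma$ and $q\in\R^d$,
\begin{align}
V(x,q)&\leq V(x,(1+\gamma)q),\label{V1}\\
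V(x,(1+\gamma)q)&\leq(1+\gamma)^2V(y,q)+C|x-y|^2/\gamma+C\gamma.\label{V2}
\end{align}
\end{assumption}

\begin{assumption}[The pressure]\label{A.F}
Let $U\subset\R^d$ be any bounded open set with $C^{1,1}$ boundary.
\begin{enumerate}[(i)]
\item The equation $F(x,p,\nabla p,D^2p)=0$ in $U$ has a unique non-trivial viscosity solution $p(\cdot\,;U)$ with zero boundary data. It is positive in $U$ and has a non-tangential gradient at each point of $\partial U$.
\item There is $C>0$, depending only on $F$ and an upper bound for $\diam U$, such that
\begin{equation}\label{F1}
|\nabla p(x;U)|\leq(1+\gamma)|\nabla p(x+v;U+v)|
\end{equation}
for all $x\in\partial U$ and $v\in\R^d$ with $C|v|<\gamma\leq1$.
\end{enumerate}
\end{assumption}

Inequality \eqref{F1} is \cite[Assumption 1.5(ii)]{TZ}, since $p(\cdot+v;U+v)$ solves the shifted equation $F(x+v,p,\nabla p,D^2p)=0$ in $U$. We abbreviate the velocity prescribed by \eqref{main} as
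\[
W(x,U):=V(x,\nabla p(x;U)),\qquad x\in\partial U.
\]

\subsection{Literature review}

Viscosity solutions of the Hele-Shaw problem were introduced by Kim \cite{Kim}. Cardaliaguet and Rouy \cite{CR} and Cardaliaguet and Ley \cite{CL} proved inclusion principles for solutions defined by testing with sets. Viscosity flows were introduced in one dimension in \cite{TZ1}, and in general in \cite{TZ}.

The proofs in \cite{CR,CL,TZ} all rely on Ilmanen's interposition lemma \cite{Ilm}. Its functional form inserts a $C^{1,1}$ function between a semiconvex and a semiconcave one. Bernard \cite{Ber} proved this by Lasry--Lions regularization. Fathi and Zavidovique \cite{FZ} deduced it from the regularity of convex envelopes, due to Kirchheim and Kristensen \cite{KK}. Convex envelopes of families of paraboloids are also used in \cite{ALM} to construct $C^{1,1}$ extensions.

\begin{remark}[Comparison with the proof in \cite{TZ}]
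That proof replaces both flows by space-time convolutions and studies their boundary points and normals \cite[Lemmas 3.3 and 3.4]{TZ}. It then invokes the space-time interposition theorem of \cite{CL}. To carry the resulting test sets back to the original flows, it uses the $C^2$ approximation theorem of \cite{CL}, the regularity of nearest-point projections, a blow-up argument, and a passage to the limit in $\nabla p$ \cite[Lemmas 3.5 and 3.6]{TZ}. Here these steps, including the results quoted from \cite{CL}, are replaced by Proposition \ref{P.transport} and the short Lemmas \ref{L.insert}, \ref{L.regular} and \ref{L.ball}.
\end{remark}

\begin{remark}[Borrowed ideas]
Testing the two flows with a set and its translate, and controlling the error by an estimate like \eqref{F1}, is the method of \cite{CR,CL}. The dilation of time by $(1+\gamma)^2$ and the linearly shrinking gap appear in \cite{TZ}. Doubling the time variable is standard for viscosity solutions \cite{CIL}. Lemma \ref{L.insert} is Ilmanen's lemma, proved by convex envelopes as in \cite{FZ}, and Lemma \ref{L.regular} is a standard transversality device that replaces a smoothing step in \cite{FZ}. We claim no novelty for these two lemmas. Our contribution is the reduction to \eqref{transport} and its direct proof.
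\end{remark}

\subsection{Outline}

Section \ref{S.flows} contains the definitions, two bounds on $W$, and the interposition lemmas. In Section \ref{S.cp} we establish \eqref{transport} and prove Theorem \ref{T.cp}.

\section{Viscosity flows}\label{S.flows}

\subsection{Test sets and viscosity flows}

\begin{definition}[Test sets]
A \emph{test set} is an open set $\Phi\subset\R^{d+1}$ with $C^{1,1}$ boundary and bounded time slices, whose outward unit normal $(\nu_x,\nu_t)$ satisfies $\nu_x\neq0$ everywhere. Its \emph{normal velocity} at $(x,t)\in\partial\Phi$ is $\calK^\Phi_{x,t}:=-\nu_t/|\nu_x|$.

Let $(x,t)\in\partial\Phi$ with $0<t<T$. We say that $\Phi$ is
\begin{enumerate}[(i)]
\item \emph{externally tangent} to $\Omega$ at $(x,t)$ if $(x,t)\in\overline\Omega$ and, for some $t'\in(0,t)$, we have $\Omega(s)\subseteq\overline{\Phi(s)}$ for all $s\in[t',t]$;
\item \emph{internally tangent} to $\Omega$ at $(x,t)$ if $(x,t)\in\widehat\Omega$ and, for some $t'\in(0,t)$, we have $\Phi(s)\subseteq\Omega(s)$ for all $s\in[t',t]$.
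\end{enumerate}
\end{definition}

In both cases $(x,t)\in\partial\Omega$, as one sees by moving $x$ in the direction $\pm\nu_x$. The test sets of \cite{TZ} include ours, and using fewer test sets only makes Theorem \ref{T.cp} stronger.

\begin{definition}[Jumps]
A closed subset $E$ of $\R^d\times[0,T)$ \emph{has no jumps} if each $(x,t)\in E$ with $t>0$ is a limit of points $(x_n,t_n)\in E$ with $t_n<t$.
\end{definition}

\begin{definition}[Viscosity flows]\label{D.flow}
Let $\Omega\subset\R^d\times[0,T)$.
\begin{enumerate}[(i)]
\item $\Omega$ is a \emph{viscosity subflow} of \eqref{main} if $\overline\Omega(0)=\overline{\Omega(0)}$, the set $\overline\Omega$ has no jumps, and
\[
\calK^\Phi_{x,t}\leq W(x,\Phi(t))
\]
whenever a test set $\Phi$ is externally tangent to $\Omega$ at $(x,t)$.
\item $\Omega$ is a \emph{viscosity superflow} of \eqref{main} if $\widehat\Omega(0)\cap\Omega(0)=\emptyset$, the set $\widehat\Omega$ has no jumps, and
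\[
\calK^\Phi_{x,t}\geq W(x,\Phi(t))
\]
whenever a test set $\Phi$ is internally tangent to $\Omega$ at $(x,t)$.
\end{enumerate}
\end{definition}

The next two remarks relate this definition to the wording of \cite{TZ}. They are not used in the proof.

\begin{remark}[Jumps must be excluded]\label{R.jump}
In \cite[Definition 2.3]{TZ} the inequalities are imposed only where $\nu_x\neq0$, and jumps are not mentioned. This is not enough for comparison. Take $V\equiv0$ and
\[
\Omega_1=\overline{\calB_1}\times[0,T),\qquad\Omega_2=\calB_2\times[0,T/2).
\]
Stationary sets satisfy both inequalities. A set that is internally tangent to $\Omega_2$ at time $T/2$ has an empty slice at that time, so $\nu_x=0$ and nothing is required of it. Yet $\Omega_1\not\subseteq\Omega_2$. In the same way, a closed annulus that fills its hole in an instant would be a subflow.

The proof of \cite[Lemma 3.4]{TZ} does apply the inequalities where $\nu_x=0$. It uses them to rule out external tangency with velocity $+\infty$ and internal tangency with velocity $-\infty$. This rule implies the absence of jumps. Indeed, let $E$ be $\overline{\Omega_1}$ or $\widehat{\Omega_2}$, and suppose that $(x,t)\in E$, with $t>0$, is not a limit of earlier points of $E$. Then a small open space-time ball $G$ with top point $(x,t)$ misses $E$. If $E=\widehat{\Omega_2}$, then $G$ is internally tangent to $\Omega_2$ with velocity $-\infty$. If $E=\overline{\Omega_1}$, then a large cylinder with $\overline G$ removed is externally tangent to $\Omega_1$ with velocity $+\infty$.

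Our condition is weaker than this rule, since it allows a hole to close along a paraboloid. It also follows from the left lower semicontinuity that is part of the definition of solutions in \cite{CL}.
\end{remark}

\begin{remark}[Semicontinuity and closures]\label{R.semi}
The conditions at $t=0$ in Definition \ref{D.flow} hold if subflows are closed and superflows are relatively open. They express what the proof in \cite{TZ} takes from semicontinuity, namely that the two flows stay a positive distance apart for a short time. Purely set-theoretic semicontinuity in $t$ would not suffice. For $V\equiv3$ and a unit vector $e$, the set $\{(x,t):0<t<T,\ |x-2te|\leq t\}$ meets each vertical line in a closed set and satisfies the subflow inequality, but it escapes from the empty superflow.

The closure of $\Phi(s)$ in the definition of external tangency also follows the usage of \cite{TZ}, where the interposed set is compact. Without it, no closed set could be touched.
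\end{remark}

\subsection{Two bounds on the velocity}

The assumptions enter the proof only through the following lemma.

\begin{lemma}[Bounds on $W$]\label{L.W}
For each $R>0$ there are constants $M,C,\gamma_0>0$ with the following properties. If $U$ is a bounded open set with $C^{1,1}$ boundary and $x\in\partial U$, then
\begin{align}
W(x,U)&>-M&&\text{if }U\subseteq\calB_R,\label{W1}\\
W(x,U)&\leq(1+\gamma)^2W(x+v,U+v)+2C\gamma&&\text{if }U+v\subseteq\calB_R,\ \ C|v|<\gamma<\gamma_0.\label{W2}
\end{align}
\end{lemma}

\begin{proof}
By iterating \eqref{V1} and using continuity, we see that $\lambda\mapsto V(x,\lambda q)$ is nondecreasing on $[0,\infty)$. Hence $W(x,U)\geq V(x,0)$, which gives \eqref{W1}.

Take $\gamma_0\leq1$ and $C\geq1$ such that \eqref{V2} holds, and such that \eqref{F1} holds when $\diam U\leq2R$. Let $q:=\nabla p(x;U)$ and $q':=\nabla p(x+v;U+v)$. The pressures are positive inside and vanish on the boundary, so $q$ and $q'$ are nonnegative multiples of the same inner normal. By \eqref{F1}, monotonicity and \eqref{V2},
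\[
V(x,q)\leq V(x,(1+\gamma)q')\leq(1+\gamma)^2V(x+v,q')+2C\gamma.\qedhere
\]
\end{proof}

\subsection{Interposition of functions}

\begin{lemma}[Ilmanen's lemma]\label{L.insert}
Let $c>0$, and let $f\leq g$ be real functions on $\R^d$ such that $f+c|x|^2$ is convex and $g-c|x|^2$ is concave. Then there is $u\in C^{1,1}(\R^d)$ with $f\leq u\leq g$.
\end{lemma}

\begin{proof}
The function $G:=g+c|x|^2$ satisfies $G(x+h)+G(x-h)-2G(x)\leq4c|h|^2$. Let $\Gamma$ be the largest convex function below $G$, so that $f+c|x|^2\leq\Gamma\leq G$. For fixed $h$, the function
\[
x\mapsto\tfrac12\big(\Gamma(x+h)+\Gamma(x-h)\big)-2c|h|^2
\]
is convex and lies below $G$, hence below $\Gamma$. Therefore $0\leq\Gamma(x+h)+\Gamma(x-h)-2\Gamma(x)\leq4c|h|^2$. The mollifications of $\Gamma$ thus have Hessians between $0$ and $4cI$, and so $\Gamma$ has a Lipschitz gradient. Take $u:=\Gamma-c|x|^2$.
\end{proof}

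We call $x$ a \emph{singular zero} of $u$ if $u(x)=0$ and $\nabla u(x)=0$.

\begin{lemma}[Removing singular zeros]\label{L.regular}
Let $u\in C^{1,1}(\R^d)$, and let $\chi\in C_c^\infty(\R^d)$ be nonnegative and positive at every singular zero of $u$. Then there is an affine function $\ell$ such that $u-\chi\ell$ has no singular zeros.
\end{lemma}

\begin{proof}
On $\{\chi>0\}$ put $w:=u/\chi$. The map $x\mapsto(\nabla w(x),\,w(x)-x\cdot\nabla w(x))$ is locally Lipschitz from an open subset of $\R^d$ to $\R^{d+1}$, so its image has measure zero. Choose $(\xi,\lambda)$ outside the image and let $\ell(x):=\xi\cdot x+\lambda$. Then $w-\ell$, and hence $u-\chi\ell=\chi(w-\ell)$, has no singular zero in $\{\chi>0\}$. Where $\chi=0$ we also have $\nabla\chi=0$, so a singular zero of $u-\chi\ell$ there would be one of $u$, contrary to the hypothesis.
\end{proof}

\section{Comparison principle for viscosity flows}\label{S.cp}

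Let $\Omega_1$ and $\Omega_2$ be as in Theorem \ref{T.cp}. Fix $R$ with $\Omega_2\subseteq\calB_R\times[0,T)$, and let $M,C,\gamma_0$ be given by Lemma \ref{L.W}. We set
\[
A:=\overline{\Omega_1},\qquad B:=\widehat{\Omega_2},\qquad\rho(t,s):=\dist(A(t),B(s)).
\]
Since $A$ and $B$ are closed and $A$ is bounded, the distance is attained when it is finite, and $\rho:[0,T)^2\to[0,\infty]$ is lower semicontinuous. The hypothesis on the initial sets gives $\rho(0,0)>0$. We must show that $\rho(t,t)>0$ for all $t<T$.

\subsection{The distance between two flows}

The first lemma will prevent $\rho$ from dropping to zero discontinuously.

\begin{lemma}[Superflows recede at bounded speed]\label{L.ball}
If $(y,s)\in B$ and $0\leq s'<s$, then $\dist(y,B(s'))\leq M(s-s')$.
\end{lemma}

\begin{proof}
Suppose not. Then there is $r_0>0$ such that the closed ball with center $y$ and radius $r(t):=r_0+M(s-t)$ misses $B(t)$ at $t=s'$. It meets $B(t)$ at $t=s$. Let $t_0\in(s',s]$ be the first time at which it meets $B(t)$, say at the point $y_0$. Because $B$ has no jumps, the open ball $\calB_{r(t_0)}(y)$ still misses $B(t_0)$.

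Extend $r$ from $[s',s]$ to a smooth positive function on $\R$. The test set $\Phi:=\{(x,t):|x-y|<r(t)\}$ is then internally tangent to $\Omega_2$ at $(y_0,t_0)$, with velocity $-M$. Hence $W(y_0,\Phi(t_0))\leq-M$, which contradicts \eqref{W1}.
\end{proof}

Next we prove the precise form of \eqref{transport}.

\begin{proposition}[Transport inequality]\label{P.transport}
Let $0<\delta<\bar t,\bar s<T$ and $\phi\in C^2(\R^2)$. Suppose that $\rho\geq\phi$ on $[\bar t-\delta,\bar t]\times[\bar s-\delta,\bar s]$, with equality at $(\bar t,\bar s)$. If $0<C\rho(\bar t,\bar s)<\gamma<\gamma_0$, then
\[
\phi_t+(1+\gamma)^2\phi_s\geq-2C\gamma\qquad\text{at }(\bar t,\bar s).
\]
\end{proposition}

\begin{proof}
Throughout, $\phi_t$ and $\phi_s$ are evaluated at $(\bar t,\bar s)$. Choose $\bar x\in A(\bar t)$ and $\bar y\in B(\bar s)$ at distance $\rho(\bar t,\bar s)$, and put $v:=\bar y-\bar x\neq0$ and $e:=v/|v|$. For $t,s\in[-\delta,0]$, let
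\[
P(t):=A(\bar t+t)-\bar x,\qquad Q(s):=B(\bar s+s)-\bar y,
\]
so that $0\in P(0)\cap Q(0)$. By Taylor's formula, there is $L>0$ such that
\[
\phi(\bar t+t,\bar s+s)\geq|v|+\alpha(t)-\beta(s),\qquad\text{where}\quad\alpha(t):=\phi_t\,t-Lt^2,\quad\beta(s):=-\phi_s\,s+Ls^2.
\]

\medskip
\noindent{\bf Step 1.} We find one function of $x$ that separates $P$ from $Q$. For $a\in P(t)$, $b\in Q(s)$ and $x\in\R^d$, the inequality $\phi\leq\rho$ gives
\[
\alpha(t)-\beta(s)\leq|v+b-a|-|v|\leq e\cdot(b-a)+\frac{|b-a|^2}{2|v|}\leq e\cdot(b-a)+\frac{|x-a|^2+|x-b|^2}{|v|}.
\]
In other words,
\[
f_{a,t}(x):=\alpha(t)-e\cdot(x-a)-\frac{|x-a|^2}{|v|}\ \leq\ \beta(s)-e\cdot(x-b)+\frac{|x-b|^2}{|v|}=:g_{b,s}(x).
\]
The functions $f_{a,t}+|x|^2/|v|$ and $g_{b,s}-|x|^2/|v|$ are affine. So Lemma \ref{L.insert} applies to $f:=\sup f_{a,t}$ and $g:=\inf g_{b,s}$, and yields $u\in C^{1,1}(\R^d)$ lying above every $f_{a,t}$ and below every $g_{b,s}$. It has the following properties.
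\begin{enumerate}[(a)]
\item $u\geq\alpha(t)$ on $P(t)$, and $u\leq\beta(s)$ on $Q(s)$. In particular, $u(0)=0$.
\item If $z\in P(0)\cup Q(0)$ and $u(z)=0$, then $\nabla u(z)=-e$. Indeed, $u$ touches $f_{z,0}$ or $g_{z,0}$ at $z$.
\item $u\leq-|v|/4$ outside a bounded set. Indeed, $\Omega_2$ is bounded, so for large $|x|$ we have $b:=x-v/2\in Q(0)$, and $g_{b,0}(x)=-|v|/4$.
\end{enumerate}

\medskip
\noindent{\bf Step 2.} We make the level sets of $u$ near zero regular. By (b) and (c), the singular zeros of $u$ form a compact set disjoint from the closed set $P(0)\cup Q(0)$. Choose $\chi$ as in Lemma \ref{L.regular}, with support disjoint from $P(0)\cup Q(0)$. Since $A$ and $B$ are closed, we may decrease $\delta$ so that this support misses $P(t)\cup Q(t)$ for all $t\in[-\delta,0]$.

Replace $u$ by $u-\chi\ell$, with $\ell$ given by that lemma. Then (a)--(c) still hold, and $u$ has no singular zeros. By (c) and compactness, there is $\eta\in(0,|v|/4)$ such that $\nabla u\neq0$ on $\{|u|\leq\eta\}$.

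\medskip
\noindent{\bf Step 3.} We test the two flows. Decrease $\delta$ so that $|\alpha|,|\beta|<\eta$ on $[-\delta,0]$, and extend $\alpha$ and $\beta$ from this interval to smooth functions $\R\to(-\eta,\eta)$. By Step 2 and (c),
\[
\Phi_1:=\{(x,t):u(x-\bar x)>\alpha(t-\bar t)\},\qquad\Phi_2:=\{(y,s):u(y-\bar y)>\beta(s-\bar s)\}
\]
are test sets, and the closures of their slices are given by the non-strict inequalities. By (a), $\Phi_1$ is externally tangent to $\Omega_1$ at $(\bar x,\bar t)$, and $\Phi_2$ is internally tangent to $\Omega_2$ at $(\bar y,\bar s)$. Since $|\nabla u(0)|=1$ by (b), their velocities at these points are $-\alpha'(0)=-\phi_t$ and $-\beta'(0)=\phi_s$.

Finally, if $U:=\Phi_1(\bar t)$, then $U+v=\Phi_2(\bar s)\subseteq\calB_R$. The subflow inequality, \eqref{W2} and the superflow inequality now give
\[
-\phi_t\leq W(\bar x,U)\leq(1+\gamma)^2W(\bar y,U+v)+2C\gamma\leq(1+\gamma)^2\phi_s+2C\gamma.\qedhere
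\]
\end{proof}

\subsection{Proof of comparison}

\begin{proof}[Proof of Theorem \ref{T.cp}]
Suppose that $A\cap B\neq\emptyset$, and let $t^*\in(0,T)$ be the first time with $\rho(t^*,t^*)=0$. Fix
\begin{equation}\label{tau}
0<\tau<\min\{t^*,\,1/(6C^2)\},
\end{equation}
and put $s_*:=t^*-\tau$. For $\gamma\in(0,\gamma_0)$, define
\[
\eps:=\frac{\gamma}{3C},\qquad\sigma(s):=t^*-\frac{t^*-s}{(1+\gamma)^2},\qquad r(s):=\eps\Big(1+\frac{t^*-s}{\tau}\Big).
\]
The line $t=\sigma(s)$ is the characteristic of \eqref{transport} through $(t^*,t^*)$, and $\eps\leq r\leq2\eps$ on $[s_*,t^*]$.

As $\gamma\to0$, we have $\sigma(s_*)\to s_*$ and $r(s_*)\to0$. Since $\rho(s_*,s_*)>0$ and $\rho$ is lower semicontinuous, we can fix $\gamma$ so small that $\rho(\sigma(s_*),s_*)>r(s_*)$. On the other hand, $\rho(\sigma(t^*),t^*)=0$. Hence there is a first $s_0\in(s_*,t^*]$ with $\rho(\sigma(s_0),s_0)\leq r(s_0)$. Let $t_0:=\sigma(s_0)$.

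\medskip
\noindent{\bf Step 1.} We show that $\rho(t_0,s_0)>0$. Choose $x\in A(t_0)$ and $y\in B(s_0)$ at distance $\rho(t_0,s_0)$. Since $A$ has no jumps, there are $s_n'\in(s_*,s_0)$ and $x_n\in A(\sigma(s_n'))$ with $s_n'\to s_0$ and $x_n\to x$. By the choice of $s_0$ and Lemma \ref{L.ball},
\[
\eps\leq r(s_n')<\rho(\sigma(s_n'),s_n')\leq|x_n-y|+M(s_0-s_n').
\]
Letting $n\to\infty$ gives $\rho(t_0,s_0)\geq\eps$.

\medskip
\noindent{\bf Step 2.} We double the time variable. For $k\geq1$, let $m_k$ be the minimum of
\[
\rho(t,s)-r(s)+k(t-\sigma(s))^2\qquad\text{over }[\sigma(s_*),t_0]\times[s_*,s_0],
\]
attained at $(t_k,s_k)$. Evaluating at $(t_0,s_0)$ shows that $m_k\leq0$. Therefore
\[
\rho(t_k,s_k)\leq r(s_k)\leq2\eps\qquad\text{and}\qquad k(t_k-\sigma(s_k))^2\leq2\eps.
\]
Every limit point $(t,s)$ of $(t_k,s_k)$ thus satisfies $t=\sigma(s)$ and $\rho(t,s)\leq r(s)$. By the choice of $s_0$, it follows that $(t_k,s_k)\to(t_0,s_0)$. Using Step 1 and lower semicontinuity, we can fix $k$ so large that
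\[
t_k>\sigma(s_*),\qquad s_k>s_*,\qquad0<C\rho(t_k,s_k)\leq2C\eps<\gamma.
\]

Proposition \ref{P.transport} now applies at $(t_k,s_k)$ to $\phi(t,s):=m_k+r(s)-k(t-\sigma(s))^2$. The last term is constant along characteristics, so we obtain
\[
-(1+\gamma)^2\frac{\eps}{\tau}=\phi_t+(1+\gamma)^2\phi_s\geq-2C\gamma=-6C^2\eps.
\]
This gives $\tau\geq1/(6C^2)$, contradicting \eqref{tau}. Hence $\overline{\Omega_1}\cap\widehat{\Omega_2}=\emptyset$, which is the assertion of the theorem.
\end{proof}

\end{document}
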